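# Approximating the influence of a monotone Boolean function at every precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known algorithm for estimating the total influence $I$ of a monotone function $f:\{0,1\}^n\to\{0,1\}$ to relative error $\epsilon$ makes $O(\sqrt n/(\epsilon^2I))$ queries. We show that this bound stops being optimal at high precision, and we describe what replaces it. As $\epsilon$ decreases, the factor $\sqrt n/I$ disappears, and then the complexity falls below $1/\epsilon^2$. For example, for $I=1$ and $\epsilon=2^{-n^a}$, the complexity is $\Theta(\sqrt n/\epsilon^2)$ if $0<a<1/2$ and $n^{1-2a}(\log n)^{O(1)}/\epsilon^2$ if $1/2<a<1$. Exact computation takes $\Theta(I2^n/n)$ queries. Our upper and lower bounds cover all sufficiently small $\epsilon$ and all $I\ge2^{-cn}$. They are values of one explicit function at two arguments that differ by a factor $O(\log n)$.

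**Keywords:** total influence, query complexity, variance reduction, one-sided noise.

## 1 Introduction

The *influence* of $f:\{0,1\}^n\to\{0,1\}$ is $I[f]=\sum_i\Pr_x[f(x)\ne f(x^{(\oplus i)})]$, where $x$ is uniform and $x^{(\oplus i)}$ differs from $x$ only in coordinate $i$. This quantity governs threshold phenomena, Fourier concentration and the cost of learning (see [O14]). We ask how many queries are needed to estimate it when $f$ is monotone.

Ron, Rubinfeld, Safra and Weinstein [RRSW11] obtained a $(1\pm\epsilon)$-estimate with $O(\sqrt n\log(n/\epsilon)/(\epsilon^3I[f]))$ queries, and showed that the dependence on $n$ is nearly optimal. The journal version, with Samorodnitsky [RRSSW12], uses a chain decomposition of the cube to reach
$$O\big(\sqrt n/(\epsilon^2 I[f])\big).\tag{1}$$
Rubinfeld and Vasilyan [RV19] later proved lower bounds for polynomially small influence. To our knowledge, (1) is the best published upper bound, and the published lower bounds concern constant-factor approximation.

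Since (1) has the usual statistical dependence on $\epsilon$, one might expect it to be optimal until it becomes cheaper to learn $f$ outright. We show that this is not the case.

### 1.1 Our results and techniques

Let $Q=Q(n,I,\epsilon)$ be the least number of adaptive queries with which a randomized algorithm can return a $(1\pm\epsilon)$-estimate of $I[f]$, with probability at least $2/3$, for every monotone $f$ with $I\le I[f]\le2I$. Only queries are counted, and computation is free. With logarithms to base 2, put
$$k=\log\frac{\sqrt n}{I},\qquad \sigma=\sqrt{nk},\qquad L=k+\log\frac1\epsilon,\qquad \Lambda=\log\Big(2+\frac nL\Big),$$
$$\Psi(u)=\begin{cases}(\sqrt n/I)^{1-u}&0\le u\le1,\\ u^{-2}&u\ge1,\end{cases}\qquad\quad B(u)=\min\Big\{\frac{\Psi(u)}{\epsilon^2},\ \frac{I2^n}{n}\Big\}.$$
The function $\Psi$ is decreasing, and (1) is $O(\Psi(0)/\epsilon^2)$. For $1\le k\le10^{-4}n$ and $0<\epsilon\le10^{-4}$ we prove
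$$\Omega\Big(B\Big(\frac{CL}{\sigma}\Big)\Big)\ \le\ Q\ \le\ O\Big(B\Big(\frac{cL}{\sigma\Lambda}\Big)\Big),\tag{2}$$
where $c,C>0$ are absolute constants (Theorems 3.1 and 4.1). The condition $k\ge1$ excludes no function, because $I[f]\le\sqrt n$ for monotone $f$. The bounds have the following consequences.

* If $L=O(\sqrt{n/k})$, then (1) is optimal up to a constant factor. If $L/\Lambda=\omega(\sqrt{n/k})$, our algorithm is asymptotically better than (1).
* Once $L$ exceeds a constant times $\sigma\log n$, the factor $\sqrt n/I$ is gone: $Q$ equals $\min\{nk/(\epsilon L)^2,\ I2^n/n\}$ up to a factor $O(\Lambda^2)$.
* If $\epsilon\le2^{-\Omega(n)}$, then $Q=\Theta(\min\{k/(n\epsilon^2),\ I2^n/n\})$. For $I=1$ this improves on (1) by a factor of order at least $n^{3/2}/\log n$.
* Computing $I[f]$ exactly takes $\Theta(I2^n/n)$ queries. The algorithm recovers $f$ itself, which refines Hansel's $O(2^n/\sqrt n)$ bound for learning a monotone function [H66].

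Apart from constants, the only gap in (2) is the factor $\Lambda=O(\log n)$ in the argument. We do not close this gap.

The algorithm rests on the fact that a large query budget pays for learning all Fourier coefficients up to degree $t\approx L/\Lambda$, by the low-degree algorithm [LMN93, BT96]. For $t\lesssim\sigma$ we use the learned polynomial as a control variate for chain sampling. We also group the chains in random subcubes, where two queries usually settle a whole group.

For $t\gtrsim\sigma$ we enclose $f$ between its upward and downward smoothings, at many noise rates. Learning these gives a predictor for $f$, together with a measure of its reliability at each point. The remaining queries are concentrated where it is unreliable. Approximating first and then sampling the residual is a classical idea in numerical integration, applied to monotone functions in fixed dimension by Novak [N92] and Papageorgiou [P93].

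The lower bound uses Talagrand's random DNFs [T96], truncated by a threshold function as in [RV19]. We let the width of the terms grow with $L$. One such construction gives every regime of (2).

## 2 Preliminaries

Throughout, $n$ is sufficiently large, $1\le k\le10^{-4}n$, and implicit constants are absolute. Thus $\max\{k,\sqrt n\}\le\sigma\le n/100$. Expectations and $L^2$ norms on the cube refer to the uniform measure. We write $D_t=\sum_{j\le t}\binom nj$, which is at most $(en/t)^t$ for $1\le t\le n$.

Let $|x|$ be the Hamming weight, or *level*, of $x$, and let $s(x)=2|x|-n$. A monotone $f$ satisfies
$$I[f]=2\,\mathrm E[fs]\le\mathrm E|s|\le\sqrt n.$$

The threshold function $\mathbf 1[|x|\ge j]$ has influence $w(j)=n2^{1-n}\binom{n-1}{j-1}$. This is a decreasing function of $y_j=|2j-n-1|$, with maximum $w^*=(\sqrt{2/\pi}+o(1))\sqrt n$. Multiplying the ratios $w(j+1)/w(j)=(n-j)/j$ gives
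$$w(j)\le\sqrt n\,e^{-y_j^2/(4n)},\qquad\text{and}\qquad w(j)\ge0.7\sqrt n\,e^{-y_j^2/n}\ \text{ if }y_j\le n/2.\tag{3}$$

Let $x^0\prec\dots\prec x^n$ be a uniformly random maximal chain. The *crossing level* $T$ of a nonconstant monotone $f$ is the least $j$ with $f(x^j)=1$. Let $\mu_p(f)$ and $I_p[f]$ denote the mean and the influence of $f$ when each bit is 1 independently with probability $p$. Then $\mu_p(f)=\Pr[\mathrm{Bin}(n,p)\ge T]$, so the Margulis–Russo formula gives
$$I_p[f]=\frac{d}{dp}\mu_p(f)=\mathrm E\,w_p(T),\qquad w_p(j)=n\binom{n-1}{j-1}p^{j-1}(1-p)^{n-j}.$$
In particular, $I[f]=\mathrm E\,w(T)$. The coefficients of $f$ in the orthonormal $p$-biased Fourier basis satisfy [O14, Chapter 8]
$$\sum_S|S|\,\hat f_p(S)^2=p(1-p)I_p[f].\tag{4}$$

We divide the cube into *shells* $V_m=\{x:(20m-10)\sigma\le s(x)<(20m+10)\sigma\}$, $m\in\mathbb Z$, and keep only the nonempty ones. Let $f_m$ be the monotone function that equals $f$ on $V_m$, is 0 on the lower shells, and is 1 on the higher shells.

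**Lemma 2.1.** *Let $f$ be monotone with $0<I[f]\le2I$, and let $|2p-1|\le\delta\le1/2$. Then*
$$I_p[f]=O(Ie^{9\delta\sigma})\qquad\text{and}\qquad I_p[f_m]=O(Ie^{-|m|}e^{9\delta\sigma}).$$

**Proof.** We have $w_p(j)\le w(j)e^{\delta y_j}$, and also $w_p(j)=O(\sqrt n)$. We claim that for every integer $m\ge1$,
$$y_j\ge9m\sigma\quad\Longrightarrow\quad w_p(j)=O(Ie^{-m}e^{2\delta\sigma}).\tag{5}$$
If $\delta\le y_j/(8n)$, then (3) gives $w_p(j)\le\sqrt n\,e^{-y_j^2/(8n)}\le2^kIe^{-10km^2}\le Ie^{-m}$. Otherwise $2\delta\sigma\ge2km\ge k+m$, and (5) follows from $w_p(j)=O(2^kI)$.

The event $y_T\le9\sigma$ contributes at most $e^{9\delta\sigma}I[f]$ to $\mathrm E\,w_p(T)$, and (5) bounds the rest. This proves the first statement.

The crossing level $T_m$ of $f_m$ satisfies $y_{T_m}\ge10|m|\sigma-1\ge 9|m|\sigma$ when $m\neq0$. For $m=0$, either $T_0=T$ or $y_{T_0}\ge9\sigma$. So the second statement follows from (5) and the first. ∎

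## 3 The Algorithm

In this section $f$ is monotone and $I\le I[f]\le2I$. The algorithm chooses among three procedures. The constants $C_1,\eta,c$ are fixed in the analysis.

> **Algorithm 1: Estimating the influence** (given $I$, $\epsilon$ and oracle access to $f$)
>
> 1. Set $t=\lfloor\eta L/\Lambda\rfloor$.
> 2. If $I2^n/n\le\Psi(cL/(\sigma\Lambda))/\epsilon^2$, reconstruct $f$ and return $I[f]$ (Lemma 3.5).
> 3. Otherwise, if $t\le C_1\sigma$, sample chains in groups, with a control variate of degree $t$ (Lemma 3.2).
> 4. Otherwise, build a predictor from polynomials of degree $t$ and sample its errors (Lemma 3.4).

**Theorem 3.1.** *There is an absolute constant $c>0$ such that, for $1\le k\le10^{-4}n$ and every $0<\epsilon<1$, Algorithm 1 returns a $(1\pm\epsilon)$-estimate of $I[f]$ with probability at least $2/3$, using*
$$O\Big(\min\Big\{\frac1{\epsilon^2}\Psi\Big(\frac{cL}{\sigma\Lambda}\Big),\ \frac{I2^n}{n}\Big\}\Big)$$
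*queries.*

We analyze the three procedures in turn, beginning with chain sampling.

**Lemma 3.2.** *For every constant $C_1\ge1$ there is a constant $0<c_1\le1/(2C_1)$ such that, for every integer $0\le t\le C_1\sigma$,*
$$Q=O\big(\Psi(c_1t/\sigma)/\epsilon^2+2^{k/10}(600n/\sigma)^tD_t\big).$$

**Proof.** Put $\delta=\sigma/(100n)$ and $M=\lceil e^{\delta^2n/18}\rceil$. Note that $\delta^2n=10^{-4}k$.

*A two-query estimator.* For $0<v<w^*$, the set $\{j:w(j)>v\}$ is an interval $\{j_v+1,\dots,n-j_v\}$. Hence
$$f(x^{n-j_v})-f(x^{j_v})=\mathbf 1[w(T)>v].$$
Let $\theta=\min\{w^*,\sqrt n\,e^{-\delta^2n/16}\}$. Let $Y'$ be $\theta$ times this indicator, with $v$ uniform in $(0,\theta)$. Let $Y$ be $w^*-\theta$ times the indicator, with $v$ uniform in $(\theta,w^*)$. If $\theta=w^*$, set $Y=0$. Then
$$\mathrm EY+\mathrm EY'=I[f],\qquad \mathrm E[Y^2]\le2\sqrt nI,\qquad \mathrm E[Y'^2]\le2\theta I=O(\sqrt nI/M).$$
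It remains to reduce the variance of $Y$.

*Grouping the chains.* Generate the chain as follows. Give the coordinates independent labels $z_i\in\{1,\frac12,0\}$, with probabilities $\frac{1-\delta}2,\delta,\frac{1-\delta}2$. Turn the coordinates on in decreasing order of label, breaking ties at random. By symmetry, the chain is uniform.

Obtain $\rho$ from $z$ by replacing each label with $*$ independently with probability $\delta$. Define points $\rho^-\preceq\rho^+$ by $\rho_i^-=\mathbf 1[\rho_i=1]$ and $\rho_i^+=\mathbf 1[\rho_i\ne0]$. Each has a product distribution with bias within $\delta$ of $1/2$. By Lemma 2.1,
$$\Pr[f(\rho^-)\ne f(\rho^+)]=O(\delta Ie^{18\delta\sigma})=O(\sqrt k\,2^{-k}e^{0.18k})=O(1/M).$$

For $v>\theta$, (3) gives $j_v\ge n/2-\delta n/3$. So the two points queried by $Y$ lie between $\rho^-$ and $\rho^+$, unless one of the labels $0,1$ occurs more than $n/2-\delta n/3$ times in $z$. By Hoeffding's inequality, this has probability at most $2e^{-\delta^2n/18}=O(1/M)$.

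To sample a *group*, draw $\rho$, query $\rho^\pm$, and let $\bar Y$ be the average of $M$ copies of $Y$ that are independent given $\rho$. Skip every query whose answer follows from $f(\rho^\pm)$ by monotonicity. A group then costs $O(1)$ queries in expectation.

*The control variate.* Let $G(\rho)=\mathrm E[Y\mid\rho]$. Let $\Pi$ be the orthogonal projection onto the span of the functions that depend on at most $t$ coordinates of $\rho$.

Expand $\mathrm E[Y\mid z]$ in a product orthonormal basis whose one-coordinate bases contain the constant 1. Conditioning on $\rho$ keeps these basis functions orthogonal. It sends one that involves $j$ coordinates to a function of the same coordinates with squared norm $(1-\delta)^j$. Therefore
$$\mathrm E(G-\Pi G)^2\le e^{-\delta t}\,\mathrm E[Y^2].$$

Each of the four values of $\rho_i$ has probability at least $\delta/2$. So the range of $\Pi$ has an orthonormal basis of at most $3^tD_t$ functions $\chi$, each with $\chi^2\le(2/\delta)^t$. Estimate all the coefficients $\mathrm E[Y\chi(\rho)]$ by empirical means over $\lceil M(6/\delta)^tD_t\rceil$ samples of $(\rho,Y)$. The resulting function $P$ satisfies $\mathrm E(P-\Pi G)^2\le\mathrm E[Y^2]/M$, where the expectation includes the samples. This accounts for the second term in the lemma.

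*The estimate.* For fixed $P$, the variable $\bar Y-P(\rho)+\mathrm E_\rho P+Y'$, with $Y'$ drawn independently, has mean $I[f]$. Its variance is at most $\mathrm E_\rho(G-P)^2+\mathrm E[Y^2]/M+\mathrm E[Y'^2]$. On average over $P$, this is
$$O\big(\sqrt nI(e^{-\delta t}+1/M)\big)=O\big(I^2\,\Psi(c_1t/\sigma)\big)$$
for small enough $c_1$, because $\delta t=kt/(100\sigma)$ and $t\le C_1\sigma$.

Average $O(\Psi(c_1t/\sigma)/\epsilon^2)$ copies, and abort if the number of queries exceeds a large constant times the bound on its expectation. Chebyshev's and Markov's inequalities finish the proof. ∎

The next lemma is the main step for higher precision. A *density* is a positive function $q$ on the cube with $\mathrm Eq=1$. The one-sided noise operators in the proof, and their action on the Fourier basis, are known (see [ABGM14, L20]).

**Lemma 3.3.** *Let $t$ be an integer with $36\sigma\le t\le n$, and let $e^{-t/5}\le a\le1/2$. Let $g$ be a monotone Boolean function with $I_p[g]\le at\,e^{9\delta\sigma}$ whenever $|2p-1|\le\delta\le1/2$. With $O(n^2D_t/a^3)$ queries, and with probability at least $1-2^{-n}$, one can find a Boolean function $h$ and a density $q$ such that*
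$$\mathrm E\big[(g-h)^2/q\big]=O(a^2).$$

**Proof.** Let $r=\lceil2\ln(1/a)\rceil\le t/2$. For each *scale* $i=1,\dots,r$, let $z$ have independent bits of bias $\delta_i=i/t$, and define
$$g_i^+(x)=\mathrm E_z\,g(x\vee z),\qquad g_i^-(x)=\mathrm E_z\,g(x\wedge\neg z).$$
By monotonicity, $g_i^-\le g\le g_i^+$. In particular,
$$g(x)=1\ \Rightarrow\ g_i^+(x)=1,\qquad\qquad g(x)=0\ \Rightarrow\ g_i^-(x)=0.\tag{6}$$
For uniform $x$, the two perturbed points have biases $p_\pm=(1\pm\delta_i)/2$. Since $9\delta_i\sigma\le i/4$,
$$\mathrm E[g_i^+-g_i^-]=\int_{p_-}^{p_+}I_p[g]\,dp\le a\,i\,e^{i/4}.\tag{7}$$

*Learning the smoothings.* Let $x'$ be either perturbed point, and let $p$ be its bias. For each coordinate $j$,
$$\mathrm E\Big[\frac{x'_j-p}{\sqrt{p(1-p)}}\ \Big|\ x\Big]=\sqrt{\frac{1-\delta_i}{1+\delta_i}}\,(2x_j-1).$$
So the uniform Fourier coefficient of $g_i^\pm$ at $S$ is $\big(\frac{1-\delta_i}{1+\delta_i}\big)^{|S|/2}\hat g_p(S)$. By (4), the Fourier weight of $g_i^\pm$ above degree $t$ is at most
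$$e^{-2i}I_p[g]/(4t)\le ae^{-i}/4.$$

One query to $g$ gives an unbiased estimate in $[-1,1]$ of every coefficient of $g_i^\pm$. By Hoeffding's inequality and a union bound, $O(nD_t/a^3)$ queries per scale and sign estimate all coefficients of degree at most $t$ to within $\sqrt{a^3/(6D_t)}$, except with total probability $2^{-n}$. Since $a^3/6\le ae^{-r}/2$, we obtain polynomials $P_i^\pm$ with
$$\|P_i^\pm-g_i^\pm\|^2\le ae^{-i}.\tag{8}$$

*Voting.* At a point $x$, scale $i$ votes 0 if $P_i^+(x)<1/2$. Failing that, it votes 1 if $P_i^-(x)>1/2$. Otherwise it abstains.

By (6), a wrong vote requires one of the two polynomials to err by more than $1/2$. By (8), scale $i$ therefore votes wrongly on measure at most $8ae^{-i}$.

If it abstains and both polynomials err by at most $1/4$, then $g_i^+(x)\ge1/4$ and $g_i^-(x)\le3/4$. In that case (6) gives $g_i^+(x)-g_i^-(x)\ge1/4$. By (7) and (8), scale $i$ thus abstains on measure at most $4aie^{i/4}+32ae^{-i}=O(ae^{i/2})$.

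Let $R_i$ be the set on which $i$ is the largest scale that votes, and let $h$ equal that vote there. Let $R_0$ be the set on which all scales abstain, and let $h=0$ there. For $0\le i\le r$,
$$\Pr[R_i]=O(ae^{i/2}),\qquad\Pr[R_i\cap\{h\ne g\}]=O(ae^{-i}).$$
The first bound holds for $i<r$ because scale $i+1$ abstains on $R_i$, and for $i=r$ because $ae^{r/2}\ge1$. The second was shown above for $i\ge1$, and follows from the first for $i=0$.

Finally, set $q=e^{-3i/4}/Z$ on $R_i$, where $Z=\sum_ie^{-3i/4}\Pr[R_i]=O(a)$. Then
$$\mathrm E\big[(g-h)^2/q\big]=Z\sum_ie^{3i/4}\,O(ae^{-i})=O(a^2).\qquad∎$$

**Lemma 3.4.** *There is a constant $C_1$ such that, for every integer $C_1\sigma\le t\le n$,*
$$Q=O\big(\sigma^2/(t\epsilon)^2+n^{12}8^kD_t\big).$$

**Proof.** Every shell has $|m|\le\sqrt n$. By Lemma 2.1, $f_m$ satisfies the influence hypothesis of Lemma 3.3 with
$$a_m=\frac{C_0I}{t(1+|m|)^4},$$
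for a constant $C_0\ge1$. If $C_1$ is large enough, then $e^{-t/5}\le2^{-k}n^{-3}\le a_m\le1/2$. A query to $f_m$ costs at most one query to $f$. So $O(n^{12}8^kD_t)$ queries produce pairs $(h_m,q_m)$ for all shells, with probability $1-o(1)$.

Let $h=h_m$ on $V_m$. Let $q=\sum_m\pi_mq_m$, where the weights $\pi_m$ sum to 1 and are proportional to $(1+|m|)^{-2}$. Draw $X$ with density $q$, and form
$$2\,\mathrm E[hs]+\frac{2s(X)\,(f(X)-h(X))}{q(X)}.$$
This costs one query and has mean $2\,\mathrm E[fs]=I[f]$. On $V_m$ we have $|s|\le20(1+|m|)\sigma$ and $q\ge\pi_mq_m$. Hence the variance is at most
$$4\,\mathrm E\big[s^2(f-h)^2/q\big]=O\Big(\sum_m\sigma^2(1+|m|)^4a_m^2\Big)=O(\sigma^2I^2/t^2).$$
Averaging $O(1+\sigma^2/(t\epsilon)^2)$ copies and applying Chebyshev's inequality proves the lemma. ∎

The last procedure corrects a monotone approximation of $f$ by a levelwise search, in the style of [MT97].

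**Lemma 3.5.** *With probability at least $2/3$, $f$ can be determined exactly using $O(I2^n/n)$ queries.*

**Proof.** Let $t=\lfloor n/10\rfloor$, so that $D_t\le2^{n/2}$. By (4), the Fourier weight of $f$ above degree $t$ is $O(I/n)$. Estimate the other coefficients from $O(nD_t/I)=O(I2^n/n)$ uniform samples. With probability at least $2/3$, this gives $P$ with $\|P-f\|^2=O(I/n)$.

Among the monotone Boolean functions of influence at most $2I$, let $h$ be one closest to $P$. Since $f$ is a candidate, $\|h-f\|\le2\|P-f\|$. So $h$ and $f$ differ on $O(I2^n/n)$ points.

Go through $h^{-1}(1)$ by increasing level, and query each point unless it lies above a point already found to have $f=1$. Then go through $h^{-1}(0)$ by decreasing level, and query each point unless it lies below a point already found to have $f=0$. This determines $f$.

Each queried point is a point where $f\ne h$, a minimal 1 of $f\wedge h$, or a maximal 0 of $f\vee h$. Both $f\wedge h$ and $f\vee h$ have influence at most $4I$, so each changes value on at most $2^{n+1}I$ edges. A minimal 1 or maximal 0 with level in $[n/4,3n/4]$ lies on at least $n/4$ such edges. There are therefore $O(I2^n/n)$ of them. The remaining levels contain $O(2^{0.82n})=O(I2^n/n)$ points in all. We abort if this budget is exceeded. ∎

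**Proof of Theorem 3.1.** Take $C_1$ from Lemma 3.4, then $c_1$ from Lemma 3.2, then $\eta$ sufficiently small, and put $c=c_1\eta$.

If Step 2 applies, Lemma 3.5 gives the result. It applies whenever $L\ge n$, since then $\Psi(cL/(\sigma\Lambda))/\epsilon^2\ge2^{2L-2k}/L^2\ge2^n$. So assume that it does not apply. Then $t\le L<n$, and we must achieve the first term of the minimum.

Let $K=600C_1$. For $t\ge1$, monotonicity of $t\log(Kn/t)$ gives
$$t\log\frac{Kn}t\le\frac{\eta L}\Lambda\log\frac{Kn\Lambda}{\eta L}\le\eta\Big(2+\log\frac K\eta\Big)L\le\frac L{20}.\tag{9}$$
In particular $D_t\le2^{L/20}$, which also holds for $t=0$.

Suppose that $t\le C_1\sigma$. By (9), $(600n/\sigma)^t\le2^{L/20}$, so the second term in Lemma 3.2 is at most $2^{L/5}$. The first term is at least $2^{k/2}/\epsilon^2\ge2^{L/2}$, so it dominates. Moreover,
$$\Psi(c_1t/\sigma)\le2\Psi(c_1(t+1)/\sigma)\le2\Psi(cL/(\sigma\Lambda)).$$

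Suppose instead that $t>C_1\sigma$. Then $L\ge\max\{k,\sqrt n\}/\eta$, so the second term in Lemma 3.4 is at most $2^{L/2}$. The first term is at least $2^{2L-2k}/n\ge2^L$, so it again dominates. Finally, $\sigma^2/t^2=\Psi(t/\sigma)\le\Psi(cL/(\sigma\Lambda))$. ∎

**Remark.** The value $I$ need not be supplied. With $v$ uniform in $(0,w^*)$, the two-query test in Lemma 3.2 succeeds with probability exactly $I[f]/w^*$. Repeating it until a large constant number of successes yields a suitable $I$ with probability $0.99$. The expected additional cost is $O(\sqrt n/I[f])$ queries, independently of $\epsilon$. Taking medians reduces the failure probabilities to any $\xi>0$, at the cost of a factor $O(\log(1/\xi))$.

## 4 A Lower Bound

We start from a threshold function of influence about $I$ and add random terms below its threshold. Slightly raising the probability of each term changes the influence, but each query reveals little about that probability. For the change to exceed the random fluctuations there must be many terms, and so the terms must be wide. This is how $L$ enters the bound.

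**Theorem 4.1.** *For $1\le k\le10^{-4}n$ and $0<\epsilon\le10^{-4}$,*
$$Q=\Omega\Big(\min\Big\{\frac1{\epsilon^2}\Psi\Big(\frac{155L}\sigma\Big),\ \frac{I2^n}n\Big\}\Big).$$

**Proof.** Let $\ell$ be the largest level with $w(\ell)\ge I$. Applying (3) at $\ell$ and $\ell+1$ gives $\sigma/2\le y_\ell\le2\sigma$. Between the middle level and $\ell+1$, consecutive values of $w$ differ by a factor of at most $1.1$. Hence $w(\ell)\le1.1I$. As $w^*\ge1.4I$, some threshold function has influence in $[1.2I,1.4I]$. No answer is valid for both functions, so $Q\ge1$.

*The construction.* Let $b=\ell-1$, $W=\{x:n/2<|x|\le b\}$, and $d=\min\{b,\lceil30L\rceil\}$. Define
$$\nu(x)=\frac{\binom{|x|}d}{\binom bd},\qquad R=2\,\mathrm E[s\nu\mathbf 1_W]\le\sqrt n,\qquad H=\frac{\binom nd}{\binom bd},$$
$$\lambda=\min\Big\{\frac14,\frac I{100R}\Big\},\qquad A=\lambda R\le\frac I{100},\qquad p=\frac\lambda{\binom bd}.$$
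If $d<b$, then $H\ge(n/b)^d\ge1.9^{30L}\ge2^{27L}\ge\Psi(0)/\epsilon^2$. If $d=b$, then $H=\binom nb$, and
$$\binom nb\ge\binom{n-1}{\ell-1}\ge\frac{I2^{n-1}}n.\tag{10}$$
Since $\lambda\ge2^{-k}/100$, in both cases
$$H\ge B(0)/2\qquad\text{and}\qquad\lambda H\ge10^4.\tag{11}$$

For $0\le\gamma\le1$, define a distribution $\mathcal D_\gamma$ on monotone functions as follows. Declare each $d$-subset of $[n]$ *active* independently with probability $(1+\gamma)p\le1/2$. Let $f$ be 0 on the levels below $W$ and 1 on the levels above $W$. For $x\in W$, viewed as a set, let $f(x)=1$ exactly when $x$ contains an active set.

*The influence.* We have $I[f]=w(\ell)+X$, where $X=2\,\mathrm E_x[sf\mathbf 1_W]\ge0$. By a union bound, $\mathrm E_\gamma X\le2A\le I/50$. Markov's inequality then shows that $I\le I[f]\le2I$ with probability at least $0.97$.

For $x\in W$, the probability that $f(x)=1$ is $1-(1-(1+\gamma)p)^{\binom{|x|}d}$. Its derivative in $\gamma$ is at least $\lambda\nu(x)(1-2\lambda\nu(x))\ge\lambda\nu(x)/2$. Hence
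$$\mathrm E_\gamma X-\mathrm E_0X\ge\gamma A/2.\tag{12}$$
Changing the status of one set $S$ changes $X$ by at most $2\,\mathrm E[s\mathbf 1_W\mathbf 1_{S\subseteq x}]$, which equals $R/H$ by symmetry. The Efron–Stein inequality gives
$$\mathrm{Var}_\gamma X\le2p\binom nd\frac{R^2}{H^2}=\frac{2A^2}{\lambda H}.\tag{13}$$

*Distinguishing the distributions.* Put $\gamma=100\max\{\epsilon I/A,\ (\lambda H)^{-1/2}\}$, and suppose first that $\gamma\le1$. A valid estimate has error at most $2\epsilon I\le\gamma A/50$. By (13), under each of $\mathcal D_0$ and $\mathcal D_\gamma$, the variable $X$ is within $\gamma A/5$ of its mean with probability at least $0.99$. By (12), comparing the estimate with the midpoint of the two mean influences identifies the distribution with probability at least $2/3-0.04>0.6$.

Strengthen the oracle so that a query $x\in W$ reveals the status of all $d$-subsets of $x$. Queries outside $W$ reveal nothing. Each query exposes at most $\binom bd$ new independent bits. For each bit, the Kullback–Leibler divergence between its two laws is at most
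$$\frac{(\gamma p)^2}{(1+\gamma)p\,(1-(1+\gamma)p)}\le2\gamma^2p.$$
By the chain rule, the divergence between the transcripts of $Q$ adaptive queries is at most $2Q\gamma^2\lambda$. By Pinsker's inequality it must be $\Omega(1)$. Thus
$$Q=\Omega\Big(\min\Big\{\frac{\lambda R^2}{\epsilon^2I^2},\ H\Big\}\Big).\tag{14}$$

If $\gamma>1$, then (11) implies $A<100\epsilon I\le I/100$. This forces $\lambda=1/4$ and $R=O(\epsilon I)$, so (14) follows from $Q\ge1$.

*Estimating $R$.* Let $u=5d/\sigma\le155L/\sigma$. By (11), (14) and the definition of $\lambda$, it remains to show that
$$\min\{R/I,\ (R/I)^2\}=\Omega(\Psi(u)).\tag{15}$$

Suppose that $u\le1$. Then $b-n/2\le\sigma$ and $b-d\ge n/3$, so on $W$,
$$\nu(x)\ge(1-3\sigma/n)^d\ge2^{-5d\sigma/n}=2^{-ku}.$$
Also $2\,\mathrm E[s\mathbf 1_W]=w^*-w(\ell)\ge0.15\sqrt n$. Therefore $R/I\ge0.15\,\Psi(u)$. Since $\Psi(u)\ge1$, this gives (15).

Suppose that $u\ge1$, and consider the levels $b-j$ for integers $0\le j\le n/(100(d+\sigma))$. On each of them $s\ge\sigma/4$. Each has measure at least that of level $b$, which is at least $I/(2n)$ by (10). On level $b-j$, the value of $\nu$ is the probability that a random $d$-subset of a $b$-set avoids $j$ given elements. So $\nu\ge1-jd/b\ge1/2$. Summing over these levels gives
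$$R=\Omega\Big(\frac n{d+\sigma}\cdot\sigma\cdot\frac In\Big)=\Omega(I/u).$$
This proves (15), and with it the theorem. ∎

An exact algorithm is valid for every $\epsilon>0$, and the first term in Theorem 4.1 tends to infinity as $\epsilon\to0$. Together with Lemma 3.5, this shows that the query complexity of computing the influence exactly is $\Theta(I2^n/n)$.
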